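\documentclass[letterpaper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\LS}{LS}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\nb}{\nabla}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
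\newcommand{\jb}[1]{\langle #1\rangle}

\title[Short proofs for the focusing Gibbs measure]{Log-Sobolev inequality and failure of multiscale convexity for the focusing Schr\"odinger Gibbs measure: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho$ be the Gibbs measure of the focusing Schr\"odinger equation on the circle, with potential energy $\frac1p\int_\T|u|^p$ and a sharp mass cutoff. Li, Li and Tolomeo proved that $\rho$ satisfies a log-Sobolev inequality when $2\le p\le4$, and that the multiscale Bakry--\'Emery criterion fails when $4<p<6$. We give short proofs of both theorems, with stronger conclusions. The first uses the Pr\'ekopa--Leindler inequality and no Hessian estimate. It covers all $2\le p<6$, and so answers the question they left open. The second is a dominated convergence argument at a fixed scale $t$. It improves their lower bound on the Hessian of the renormalised potential from $t^{-1}$ to the optimal order $t^{-2}$.
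\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Gibbs measure of the focusing nonlinear Schr\"odinger equation
\[
iu_t+\Delta u+|u|^{p-2}u=0
\]
on $\T=\R/(2\pi\Z)$. The Hamiltonian is unbounded below for $p>2$, and Lebowitz, Rose and Speer \cite{LRS} proposed to restrict the measure to fields of bounded mass. For $K>0$, write
\[
U(u):=\frac1p\int_\T|u|^p\,dx,\qquad B:=\big\{u\in L^2(\T):\|u\|_{L^2}^2\le K\big\},
\]
and let $\mu$ be the centred Gaussian measure with covariance $\jb\nb^{-2}=(1-\Delta)^{-1}$. The Gibbs measure is
\begin{equation}\label{Gibbs}
d\rho=\frac1{Z_K}\,e^{U}\ind_B\,d\mu .
\end{equation}
It is normalisable for every $K$ when $p<6$ \cite{LRS,Bo}. For the critical case $p=6$, which we do not treat, see \cite{OST}.

For a probability measure $\nu$, set $\Ent_\nu(f):=\int f\log f\,d\nu-\int f\,d\nu\,\log\int f\,d\nu$. We denote by $\LS(\nu)\in[0,\infty]$ the best constant in the logarithmic Sobolev inequality of Gross \cite{Gross},
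\begin{equation}\label{LSI}
\Ent_\nu(F^2)\le C\int\|\nb F\|^2\,d\nu .
\end{equation}
For $\nu=\rho$, the gradient and the norm are those of $L^2(\T)$, and $F$ ranges over the $C^1$ functions such that $F$ and $\nb F$ are bounded on $B$. This class contains the smooth cylindrical functions. By Fatou's lemma, \eqref{LSI} extends to its closure in the Sobolev norm.

Blower, Brett and Doust \cite{BBD} observed that, when $p\le4$, the Hamiltonian becomes uniformly convex on $B$ after adding a multiple of the mass. They deduced \eqref{LSI} by appealing to \cite{BaEm,BL,HS}. For $4<p<6$ they needed a second cutoff, in a Sobolev norm. Li, Li and Tolomeo \cite[Theorem 1.2]{LLT} gave a proof for $2\le p\le4$ in which the sharp cutoff is treated in detail, by penalisation, and they left the case $p>4$ open. See also \cite{CFL} for a spectral gap in a model with a soft cutoff. Our first result covers both ranges by one argument.

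\begin{theorem}\label{thm:LS}
Let $2\le p<6$ and $K>0$. Then the measure \eqref{Gibbs} satisfies $\LS(\rho)<\infty$.
\end{theorem}

We make no attempt to convexify the Hamiltonian, so we need no Hessian estimate, no auxiliary mass and no penalisation. Besides being non-negative and exponentially integrable, the nonlinearity is only required to satisfy
\begin{equation}\label{Young}
\jb{\nb U(z),z-y}\le\int_\T\big(|z|^p+|z|^{p-1}|y|\big)dx\le(2p-1)U(z)+U(y),
\end{equation}
which is Young's inequality.

We insert \eqref{Young} into Bobkov and Ledoux's derivation of log-Sobolev inequalities from the Pr\'ekopa--Leindler inequality \cite{BL}. The closest precedent is the work of Barthe and Kolesnikov \cite{BK}. They use the optimal transport counterpart \cite{CE} of that derivation to offset a lack of convexity by integrability, in particular for perturbations of convex potentials. Absorbing a perturbation by the entropy inequality is a device of Aida and Shigekawa \cite{AS}, whose theorem asks for exponential moments of $\|\nb U\|^2$; here those of $U$ suffice. The removal of the defect goes back to Rothaus \cite{Rot}, see also \cite[Section 2]{BK}.

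The second theorem of \cite{LLT} concerns the multiscale Bakry--\'Emery criterion of Bauerschmidt and Bodineau \cite{BB}. For $t>0$, let $\bar\mu_t$ be the centred Gaussian measure with covariance
\[
D_t^{-2}:=\jb\nb^{-2}\big(1-e^{-t\jb\nb^2}\big),
\]
and, for $\ph,h\in H^1(\T)$, define
\[
V_t(\ph):=\log\E_{\bar\mu_t}\big[e^{U(\ph+u)}\ind_B(\ph+u)\big],\qquad
\cH V_t(\ph)[h,h]:=\frac{d^2}{ds^2}\Big|_{s=0}V_t(\ph+sh).
\]
The criterion requires a function $\dot\lambda\in L^1_{\rm loc}([0,\infty))$ such that
\begin{equation}\label{criterion}
\cH V_t(\ph)\big[e^{-\frac t2\jb\nb^2}w,e^{-\frac t2\jb\nb^2}w\big]\le\frac12\|w\|_{H^1}^2-\dot\lambda_t\|w\|_{L^2}^2
\qquad\text{for all }t,\ph,w.
\end{equation}

\begin{theorem}\label{thm:Hess}
Let $4<p<6$ and $K>0$, and let $w\equiv1$, so that $\|w\|_{L^2}=\|w\|_{H^1}=1$. There exist $c>0$, $t_0\in(0,1]$ and fields $\ph_t\in H^1(\T)$ such that
\begin{equation}\label{lower}
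\cH V_t(\ph_t)\big[e^{-\frac t2\jb\nb^2}w,e^{-\frac t2\jb\nb^2}w\big]\ge\frac12\|w\|_{H^1}^2+\frac c{t^2}
\qquad\text{for all }t\in(0,t_0].
\end{equation}
Consequently, \eqref{criterion} fails for every $\dot\lambda\in L^1_{\rm loc}([0,\infty))$.
\end{theorem}

This contains \cite[Theorem 1.4]{LLT}, where the last term is $c/t$ and the real direction $w$ depends on $t$. The order $t^{-2}$ is optimal, see Remark~\ref{rem:sharp}.

From \cite{LLT} we borrow the ansatz $\ph=v-D_t^{-2}(|v|^{p-2}v)$ with $v$ concentrated, and the expression of the Hessian as a variance. There, $v$ is a bump of mass $K/2$ whose width is tuned to $t$. The resulting measure is compared quantitatively with a Gaussian measure that is not translation invariant, using the Bou\'e--Dupuis formula. We instead fix $t$ and let $v$ run through a sequence of evenly spaced, ever thinner spikes. Since $p-2>2$, we can have $v\to0$ in $L^2$ while $|v|^{p-2}$ converges weakly to any positive constant. In the limit, the only effect of $v$ is a negative mass term, which we choose to cancel the large mass $1/t$ contained in $D_t^2$. The zero mode then has variance of order $1$ instead of $t$, and this is \eqref{lower}. No rate of convergence is needed, and every Gaussian measure that appears is diagonal in the Fourier basis.

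\section{Preliminaries}

We normalise $\int_\T dx=1$ and regard $L^2(\T)=L^2(\T;\CC)$ as a real Hilbert space, with $\jb{f,g}=\Re\int_\T f\bar g\,dx$. As in \cite{LLT}, gradients and covariances refer to this scalar product. The projection onto the frequencies $|n|\le N$ is denoted by $P_N$.

We use the following classical inequalities.

\begin{proposition}[Pr\'ekopa--Leindler, see {\cite[Theorem 7.1]{Gar}}]\label{prop:PL}
Let $s\in(0,1)$, and let $f_0,f_1,h\ge0$ be integrable functions on $\R^d$ with $f_0(x)^{1-s}f_1(y)^s\le h((1-s)x+sy)$ for all $x,y$. Then $(\int f_0)^{1-s}(\int f_1)^s\le\int h$.
\end{proposition}

If $\nu$ is a probability measure, $G$ and $\psi$ are bounded, and $a\in\R$, then
\begin{gather}
\int\psi\,G^2\,d\nu\le\Ent_\nu(G^2)\qquad\text{whenever }\int e^\psi\,d\nu\le1,\label{entropy}\\
\Ent_\nu\big((G+a)^2\big)\le\Ent_\nu(G^2)+2\int G^2\,d\nu.\label{Rothaus}
\end{gather}
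The entropy inequality \eqref{entropy} follows from Jensen's inequality, and \eqref{Rothaus} is Rothaus' lemma \cite{Rot}, \cite[Lemma 5.1.4]{BGL}.

\subsection{Gaussian measures}
Let $(e_j)_{j\ge0}$ be the orthonormal basis of $L^2(\T)$ formed by $e_0=1$, the functions $\sqrt2\cos nx$ and $\sqrt2\sin nx$ for $n\ge1$, and $i$ times each of these. Write $\jb\nb^2e_j=\omega_je_j$. Let $\cG$ be the set of laws of the random series
\begin{equation}\label{series}
u=\sum_{j\ge0}\sigma_jg_je_j,\qquad 0\le\sigma_j^2\le\frac2{\omega_j},
\end{equation}
where the $g_j$ are independent real standard Gaussians. It contains $\mu$, $(P_N)_*\mu$ and $\bar\mu_t$.

The measures $\mu$ and $\bar\mu_t$ are non-degenerate, so they charge every ball of $L^2(\T)$ \cite[Theorem 3.6.1]{Bog}. They do not charge spheres, as one sees by conditioning on $(g_j)_{j\ge1}$. For $\xi\in L^2(\T)$ and measurable $\Psi\ge0$, the Cameron--Martin formula \cite[Corollary 2.4.3]{Bog} reads
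\begin{equation}\label{CM}
\E_{\bar\mu_t}\big[\Psi(u+D_t^{-2}\xi)\big]=e^{-\frac12\jb{\xi,D_t^{-2}\xi}}\,\E_{\bar\mu_t}\big[\Psi(u)e^{\jb{\xi,u}}\big].
\end{equation}
We also recall the Borell--TIS inequality \cite[Theorem 2.1.1]{AT}: a continuous centred Gaussian process $Y$ on a compact metric space, with variances at most $\sigma^2$, satisfies $\mathbb P(\sup Y>\E\sup Y+r)\le e^{-r^2/(2\sigma^2)}$ for $r>0$.

The next lemma is the only place where $p<6$ is used. Its proof is a form of Bourgain's frequency splitting \cite{Bo}.

\begin{lemma}\label{lem:int}
Every $\gamma\in\cG$ is carried by $C(\T)$. For $2\le p<6$ and $\beta,R>0$,
\[
\sup_{\gamma\in\cG}\E_\gamma\Big[e^{\beta\|u\|_{L^\infty}^{p-2}}\ind_{\{\|u\|_{L^2}\le R\}}\Big]<\infty
\qquad\text{and}\qquad
\sup_{\gamma\in\cG}\E_\gamma\Big[e^{\beta U(u)}\ind_{\{\|u\|_{L^2}\le R\}}\Big]<\infty .
\]
\end{lemma}

\begin{proof}
All constants below are uniform in $\gamma\in\cG$. For each $x$, the Gaussian variable $\jb\nb^{1/4}u(x)$ has variance at most $4\sum_j\omega_j^{-3/4}<\infty$, so $\E_\gamma\|\jb\nb^{1/4}u\|_{L^8}^8\les1$. By Sobolev embedding, $u$ is almost surely continuous and $\E_\gamma\|u\|_{L^\infty}\le M$ for an absolute constant $M$. The same holds for $u^{>}:=u-P_Nu$, whose law is also in $\cG$. Moreover, $\E_\gamma|u^>(x)|^2\les1/N$. Hence the Borell--TIS inequality for the process $(\theta,x)\mapsto\Re(e^{i\theta}u^>(x))$ gives
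\[
\gamma\big(\|u^>\|_{L^\infty}>M+r\big)\le e^{-cNr^2}.
\]
Given $r\ge2R$, take $N=\lfloor r^2/(3R^2)\rfloor\ge1$. If $\|u\|_{L^2}\le R$, then $\|P_Nu\|_{L^\infty}\le\sqrt{2N+1}\,R\le r$. Therefore
\[
\gamma\big(\|u\|_{L^\infty}>M+2r,\ \|u\|_{L^2}\le R\big)\le e^{-c'r^4/R^2}.
\]
Since $p-2<4$, this gives the first bound. The second follows from $U(u)\le\|u\|_{L^2}^2\|u\|_{L^\infty}^{p-2}$.
\end{proof}

In particular $0<Z_K<\infty$. Since $U(\ph+u)\le2^{p-1}(U(\ph)+U(u))$, the quantity $V_t(\ph)$ is finite for every $\ph\in H^1(\T)$.

\section{Proof of Theorem \ref{thm:LS}}

We first prove a dimension-free inequality in $\R^d$.

\begin{proposition}\label{prop:LS}
Let $m$ be a non-degenerate Gaussian measure on $\R^d$ with covariance at most $\mathrm{id}$, conditioned on a compact convex set $\Omega$ with non-empty interior. Let $U\in C^1(\R^d)$ be non-negative, and suppose that, for some $b\ge0$,
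\begin{equation}\label{hyp}
\jb{\nb U(z),z-y}\le b\,U(z)+U(y)\qquad\text{for all }y,z\in\Omega.
\end{equation}
Then the probability measure $d\nu=Z^{-1}e^U\,dm$ satisfies
\[
\LS(\nu)\le4+e^4\int e^{(2b+3)U}\,dm .
\]
\end{proposition}

\begin{proof}
Write $\cE(F):=\int|\nb F|^2\,d\nu$.

\smallskip\noindent
\emph{Step 1: an inequality with a defect.} We claim that, for all $F\in C^1(\R^d)$,
\begin{equation}\label{defect}
\Ent_\nu(F^2)\le2\cE(F)+\int\big((b-1)U+2\log Z\big)F^2\,d\nu .
\end{equation}
By considering $(F^2+\eps)^{1/2}$ and rescaling, we may assume that $F>0$ and $\int F^2\,d\nu=1$. Set
\[
f:=\log F^2+U,\qquad S:=2\frac{|\nb F|^2}{F^2}+b\,U,
\]
and write $dm=e^{-\Phi}\ind_\Omega\,dx$, where $\Phi$ is quadratic with Hessian at least $\mathrm{id}$.

Let $x,y\in\Omega$, $s\in(0,1)$ and $z:=(1-s)x+sy\in\Omega$. Since $|z-y|^2\le(1-s)|x-y|^2$, the uniform convexity of $\Phi$ gives
\[
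\Phi(z)\le(1-s)\Phi(x)+s\Phi(y)-\frac s2|z-y|^2 .
\]
Since $(1-s)(x-z)=s(z-y)$, Taylor's formula, Young's inequality and \eqref{hyp} give
\begin{align*}
(1-s)f(x)&=(1-s)f(z)+s\jb{\nb f(z),z-y}+o(s)\\
&\le(1-s)f(z)+sS(z)+sU(y)+\frac s2|z-y|^2+o(s)
\end{align*}
as $s\to0$. The error is uniform in $x$ and $y$, because $\Omega$ is compact. Adding the two inequalities, we find
\[
(1-s)(f-\Phi)(x)+s(-U-\Phi)(y)\le(f-\Phi)(z)+s(S-f)(z)+o(s).
\]
We exponentiate, extend the three functions by zero outside $\Omega$, and apply Proposition~\ref{prop:PL}. As $e^f\,dm=ZF^2\,d\nu$, the result is
\[
Z^{1-s}\Big(\int e^{-U}dm\Big)^s\le e^{o(s)}\,Z\int e^{s(S-f)}F^2\,d\nu .
\]
By Cauchy--Schwarz, $\int e^{-U}dm\ge Z^{-1}$. Comparing the terms of first order in $s$, we obtain
\[
-2\log Z\le\int(S-f)F^2\,d\nu=2\cE(F)+(b-1)\int UF^2\,d\nu-\Ent_\nu(F^2),
\]
which is \eqref{defect}.

The case $U=0$ of \eqref{defect} is $\LS(m)\le2$. Applying it to $F=1+\eps G$ and letting $\eps\to0$ gives the Poincar\'e inequality for $m$ with constant $1$. Since $U\ge0$, it follows that, if $\int G\,dm=0$,
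\begin{equation}\label{Poincare}
\int e^{-U}G^2\,d\nu=\frac1Z\int G^2\,dm\le\frac1Z\int|\nb G|^2\,dm\le\cE(G).
\end{equation}

\smallskip\noindent
\emph{Step 2: removing the defect.} Given $F\in C^1(\R^d)$, set
\[
G:=F-\int F\,dm,\qquad W:=(b-1)U+2\log Z+2,\qquad A:=\int e^{2W+U}d\nu .
\]
Since $e^{-r}\le1/r$ for $r>0$, the function $\psi:=2W-Ae^{-U}$ satisfies $\int e^\psi\,d\nu\le A^{-1}\int e^{2W+U}d\nu=1$. Thus \eqref{entropy} and \eqref{Poincare} give $2\int WG^2\,d\nu\le\Ent_\nu(G^2)+A\,\cE(G)$. By \eqref{defect},
\[
\Ent_\nu(G^2)+2\int G^2\,d\nu\le2\cE(G)+\int WG^2\,d\nu\le\Big(2+\frac A2\Big)\cE(G)+\frac12\Ent_\nu(G^2).
\]
The left-hand side is therefore at most $(4+A)\cE(G)=(4+A)\cE(F)$, and by \eqref{Rothaus} it is at least $\Ent_\nu(F^2)$. Finally, $A=e^4Z^3\int e^{2bU}dm\le e^4\int e^{(2b+3)U}dm$ by H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LS}]
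On the finite-dimensional space $P_NL^2(\T)$, let $m_N$ be $(P_N)_*\mu$ conditioned on $B$, and let $\rho_N$ be the probability measure proportional to $e^Um_N$. By \eqref{Young}, Proposition~\ref{prop:LS} applies with $b=2p-1$. Since $\mu(P_Nu\in B)\ge\mu(B)>0$, Lemma~\ref{lem:int} gives
\[
\LS(\rho_N)\le C_*:=4+\frac{e^4}{\mu(B)}\sup_{\gamma\in\cG}\E_\gamma\big[e^{(4p+1)U}\ind_B\big]<\infty .
\]
The restriction of a test function $F$ to $P_NL^2(\T)$ has gradient $P_N\nb F$, so
\begin{equation}\label{LSN}
\Ent_{\rho_N}(F^2)\le C_*\int\|\nb F\|_{L^2}^2\,d\rho_N .
\end{equation}
For $\mu$-almost every $u$, we have $P_Nu\to u$ in $L^p$ and $\|P_Nu\|_{L^2}\uparrow\|u\|_{L^2}$. Hence the weights $e^{U(P_Nu)}\ind_B(P_Nu)$ converge almost surely to $e^{U(u)}\ind_B(u)$. They are bounded in $L^2(\mu)$ by Lemma~\ref{lem:int}, so $\int\Psi\,d\rho_N\to\int\Psi\,d\rho$ for every bounded continuous $\Psi$ on $B$. Taking $\Psi=F^2$, $F^2\log F^2$ and $\|\nb F\|_{L^2}^2$, we pass to the limit in \eqref{LSN} and obtain $\LS(\rho)\le C_*$.
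\end{proof}

\section{Proof of Theorem \ref{thm:Hess}}

In this section $4<p<6$. We fix $t\in(0,1]$ and write
\[
\tau:=1-e^{-t},\qquad X(u):=\jb{u,1}.
\]
For a smooth function $v\ge0$ on $\T$, we define a functional $U_v$ and a probability measure $\nu_v$ by
\[
U_v(u):=U(v+u)-U(v)-\jb{v^{p-1},u},\qquad
d\nu_v(u)\propto e^{U_v(u)}\ind_B(v+u)\,d\bar\mu_t(u).
\]

\subsection{Two lemmas}
The first lemma is the recentring used in \cite[Section 4]{LLT}, in the one direction that we need.

\begin{lemma}\label{lem:var}
The field $\ph:=v-D_t^{-2}(v^{p-1})$ belongs to $H^1(\T)$, and
\[
\cH V_t(\ph)[1,1]=\frac{\Var_{\nu_v}(X)}{\tau^2}-\frac1\tau .
\]
\end{lemma}

\begin{proof}
The operator $D_t^{-2}$ maps $L^2$ into $H^2$, and $D_t^{-2}1=\tau$. So $\ph\in H^1$, and $\ph+s=v+D_t^{-2}\xi$ with $\xi=s/\tau-v^{p-1}$. By \eqref{CM},
\[
V_t(\ph+s)=\log\E_{\nu_v}\big[e^{sX/\tau}\big]-\frac{s^2}{2\tau}+(\text{an affine function of }s).
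\]
Since $X$ is bounded on the support of $\nu_v$, we may differentiate twice at $s=0$.
\end{proof}

The second lemma, which is in the spirit of the Brezis--Lieb lemma \cite{BrLi}, shows that thin spikes act as a negative mass. Let
\[
q(z):=(\Re z)^2+\frac{(\Im z)^2}{p-1},\qquad Q(u):=\int_\T q(u)\,dx .
\]

\begin{lemma}\label{lem:spikes}
There are smooth functions $v_k\ge0$ with $\|v_k\|_{L^2}\to0$ such that, for every $u\in C(\T)$,
\[
\lim_{k\to\infty}U_{v_k}(u)=U(u)+\frac{Q(u)}{2t}
\qquad\text{and}\qquad
U_{v_k}(u)\le C_p\big(t^{-1}\|u\|_{L^\infty}^2+U(u)\big).
\]
\end{lemma}

\begin{proof}
Take any smooth, $\frac{2\pi}k$-periodic $v_k\ge0$ whose support $E_k$ has measure at most $1/k$, normalised by
\[
(p-1)\int_\T v_k^{p-2}\,dx=\frac1t .
\]
By periodicity, the measures $(p-1)v_k^{p-2}\,dx$ converge weakly to $t^{-1}dx$. By H\"older's inequality on $E_k$, we have $\int_\T v_k^r\,dx\to0$ for $0<r<p-2$. This applies to $r=p-3$ and, because $p>4$, to $r=2$.

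We have $U_v(u)=\int_\T\Gamma(v,u)\,dx$, where $\Gamma(a,z):=\frac1p|a+z|^p-\frac1pa^p-a^{p-1}\Re z$ for $a\ge0$ and $z\in\CC$. Taylor's formula, to first and to second order, gives
\[
\Gamma(a,z)\les a^{p-2}|z|^2+|z|^p,\qquad
\Big|\Gamma(a,z)-\frac{p-1}2a^{p-2}q(z)\Big|\les a^{p-3}|z|^3+|z|^p ,
\]
with constants depending only on $p$. The first estimate yields the upper bound. The second, together with $\Gamma(0,z)=\frac1p|z|^p$, shows that for fixed $u\in C(\T)$,
\[
U_{v_k}(u)=\frac1p\int_{\T\setminus E_k}|u|^p\,dx+\frac{p-1}2\int_\T v_k^{p-2}q(u)\,dx+O\Big(\int_{E_k}\big(v_k^{p-3}+1\big)dx\Big).
\]
The three terms converge to $U(u)$, $Q(u)/(2t)$ and $0$, respectively.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:Hess}]
\emph{Step 1: the limit $k\to\infty$.} Let $v_k$ be as in Lemma~\ref{lem:spikes}. Since $\bar\mu_t(\partial B)=0$,
\[
e^{U_{v_k}(u)}\ind_B(v_k+u)\longrightarrow e^{U(u)+Q(u)/(2t)}\ind_B(u)\qquad\bar\mu_t\text{-almost surely}.
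\]
For large $k$, the left-hand side vanishes unless $\|u\|_{L^2}\le2\sqrt K$. On this ball, $X$ is bounded and $U_{v_k}(u)\le C_{p,K,t}(1+\|u\|_{L^\infty}^{p-2})$. By Lemma~\ref{lem:int} and dominated convergence,
\begin{equation}\label{limit}
\Var_{\nu_{v_k}}(X)\longrightarrow\Var_{\pi_t}(X),\qquad\text{where }d\pi_t\propto e^U\ind_B\,e^{Q/(2t)}\,d\bar\mu_t .
\end{equation}

\smallskip\noindent
\emph{Step 2: the limiting variance is bounded below, uniformly in $t$.} Under $\bar\mu_t$, the coordinates $\jb{u,e_j}$ are independent, with summable variances $c_j=(1-e^{-t\omega_j})/\omega_j<t$. Also, $Q(u)=\sum_j\theta_j\jb{u,e_j}^2$, with $\theta_j\in\{1,\frac1{p-1}\}$ and $\theta_0=1$. Hence $e^{Q/(2t)}\bar\mu_t$ has finite total mass $\prod_j(1-\theta_jc_j/t)^{-1/2}$. Its normalisation $\gamma_t$ is the law of $\sum_j\sigma_jg_je_j$, where
\[
\sigma_j^{-2}=\frac{\omega_j}{1-e^{-t\omega_j}}-\frac{\theta_j}t .
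\]
For $r>0$, the inequalities $\coth\frac r2\ge\frac2r$ and $e^r-1\ge r$ give
\[
\frac12\le\frac1{1-e^{-r}}-\frac1r\le1 .
\]
Taking $r=t\omega_j$, we get $\sigma_j^2\le2/\omega_j$ for all $j$, and $\sigma_0^2\ge1$. In particular $\gamma_t\in\cG$. Since $\pi_t$ is even and $U\ge0$,
\begin{equation}\label{c0}
\Var_{\pi_t}(X)=\frac{\E_{\gamma_t}[X^2e^U\ind_B]}{\E_{\gamma_t}[e^U\ind_B]}
\ge\frac{\E\big[g_0^2\,\ind_{\{\sum_jg_j^2/\omega_j\le K/2\}}\big]}{\sup_{\gamma\in\cG}\E_\gamma[e^U\ind_B]}=:c_0 .
\end{equation}
The last numerator is positive because $\mu$ charges every ball, and the denominator is finite by Lemma~\ref{lem:int}. So $c_0>0$, and $c_0$ depends only on $p$ and $K$.

\smallskip\noindent
\emph{Step 3: choice of $\ph_t$.} By \eqref{limit} and \eqref{c0}, there is $k=k(t)$ with $\Var_{\nu_{v_k}}(X)\ge c_0/2$. Let $\ph_t:=v_k-D_t^{-2}(v_k^{p-1})$. For $w\equiv1$, the function $e^{-\frac t2\jb\nb^2}w$ is the constant $e^{-t/2}$. By Lemma~\ref{lem:var} and $te^{-t}\le\tau\le t\le1$, the left-hand side of \eqref{lower} is at least
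\[
e^{-t}\Big(\frac{c_0}{2\tau^2}-\frac1\tau\Big)\ge\frac{c_0}{2e\,t^2}-\frac1t .
\]
For small $t$, this gives \eqref{lower} with $c=c_0/(4e)$. Finally, \eqref{criterion} and \eqref{lower} force $\dot\lambda_t\le-c/t^2$ on $(0,t_0]$, so $\dot\lambda$ cannot be integrable near $0$.
\end{proof}

\begin{remark}\label{rem:sharp}
The left-hand side of \eqref{criterion} never exceeds $Kt^{-2}\|w\|_{L^2}^2$. Indeed, $e^{-\frac t2\jb\nb^2}w=D_t^{-2}\eta$, where
\[
\eta=\frac{\jb\nb^2}{2\sinh(t\jb\nb^2/2)}\,w,\qquad\|\eta\|_{L^2}\le\frac{\|w\|_{L^2}}t .
\]
By \eqref{CM} with $\xi=s\eta$, the Hessian in this direction is at most the variance of $\jb{\eta,u}$ under a probability measure carried by $B-\ph$. This variance is at most $K\|\eta\|_{L^2}^2$.
\end{remark}

\end{document}
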